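\documentclass[a4paper,11pt,reqno]{amsart}

\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsthm,amssymb,amsmath,esint}
\usepackage{a4wide}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\1}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}
\newcommand{\uh}{u_{\mathsf h}}
\newcommand{\wto}{\rightharpoonup}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\Cov}{Cov}
\DeclareMathOperator{\Var}{Var}

\title[A short proof of homogenization in randomly perforated domains]
{A short proof of homogenization for the Poisson equation in randomly perforated domains}
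\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Giunti, H\"ofer and Vel\'azquez proved that the Poisson equation in a domain of $\R^d$, $d>2$, with small random spherical holes homogenizes almost surely to an equation with a ``strange term'', even if the radii have only a finite moment of order $d-2$. We give a short, self-contained proof of their theorem. It consists of two energy bounds and one law of large numbers. The upper bound uses the maximum of the capacitary potentials of all the holes, and the lower bound uses the Cauchy--Schwarz inequality along rays. Neither requires any information on the geometry of the clusters of holes.
\end{abstract}

\maketitle

\section{Introduction}

Let $D\subseteq\R^d$, $d>2$, be open and bounded. We consider the problem
\begin{equation}\label{eq.eps}
\begin{cases}
-\Delta u_\eps=f&\text{in }D^\eps,\\
u_\eps=0&\text{on }\partial D^\eps,
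\end{cases}
\end{equation}
in the perforated domain
\begin{equation}\label{holes}
D^\eps:=D\setminus\bigcup_{z\in\Phi\cap\frac1\eps D}\overline{B_{a_z}(\eps z)},
\qquad a_z:=\eps^{\frac d{d-2}}\rho_z .
\end{equation}
Here $\Phi$ is a stationary point process, the radii $\rho_z$ are random, and both have short-range correlations. Giunti, H\"ofer and Vel\'azquez \cite{GHV} showed that if $\langle\rho^{d-2}\rangle<\infty$, then $u_\eps$ almost surely converges weakly in $H^1_0(D)$ to the solution of
\begin{equation}\label{eq.hom}
\begin{cases}
(-\Delta+C_0)\uh=f&\text{in }D,\\
\uh=0&\text{on }\partial D,
\end{cases}
\end{equation}
where $C_0$ is the mean capacity of the holes per unit volume. The moment condition says exactly that $C_0$ is finite. It allows holes that are much larger than the distance $\eps$ between neighbouring centres, and these holes form clusters. The purpose of this paper is to prove the theorem of \cite{GHV} by an argument in which the clusters need no separate treatment.

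\medskip

For periodic holes, the term $C_0\uh$ is the ``strange term'' of Cioranescu and Murat \cite{CM}. Random holes were studied by Marchenko and Khruslov \cite{MK}, Rauch and Taylor \cite{RT}, Papanicolaou and Varadhan \cite{PV}, and Caffarelli and Mellet \cite{CaMe}, among others. These works assume more on the size of the holes.

Under the minimal moment condition, we know of two methods of proof. The first, used in \cite{GHV}, is to construct oscillating test functions as in \cite{CM}. The holes are divided into a good and a bad family, and the bad family is enclosed in a safety layer that stays away from the good one. One then shows that the bad holes have vanishing capacity in this layer, solves a cell problem around each good hole, and passes to the limit in the Laplacians of the resulting functions. Sato \cite{Sato} follows this route for holes of general shape and replaces the mixing assumptions by the ergodic theorem, in the framework that Ba\c{s}tu\u{g} \cite{Bastug} used for the Neumann sieve.

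The second method is $\Gamma$-convergence. Scardia, Zemas and Zeppieri \cite{SZZ} treat nonlinear energies by combining the decomposition of \cite{GHV} with the joining lemma of Ansini and Braides \cite{AB}, which makes a sequence constant on annuli around the good holes. Deangelis, Focardi and Zeppieri \cite{DFZ}, working with fractional energies, considerably shorten the decomposition. Their proof still uses a joining lemma, and it still separates the good holes from an enlargement of the bad ones. The papers \cite{Sato,SZZ,DFZ} cover problems that we do not consider here.

\subsection{Main ideas and organisation of the paper}

Our proof is also variational. We show that making a function $v$ vanish on the holes, by a perturbation that tends weakly to zero, asymptotically costs the Dirichlet energy $C_0\int v^2$.

For the upper bound we multiply $v$ by $1-\psi_\eps$, where $\psi_\eps$ is the \emph{maximum} of the whole-space capacitary potentials of all the holes. The energy of a maximum is at most the sum of the energies, however the holes overlap, and this sum already gives the exact constant $C_0$. Thus all holes are treated in the same way, and no safety layer or cell problem is needed.

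For the lower bound we may ignore or shrink as many holes as we like. Around each remaining hole, integration along rays gives a Poincar\'e inequality whose constant is exactly the capacity of the hole. It holds for every function that vanishes on the hole, so no joining lemma is needed. Summing these inequalities produces a bounded potential, for which weak-$*$ convergence suffices.

The only probabilistic input is that weighted empirical measures of the centres converge to multiples of Lebesgue measure. Since the limit is invariant under dilations up to a factor, it is enough to check this along $\eps=2^{-k}$, which takes one variance estimate.

The individual tools are known. Taking the maximum of potentials is the textbook proof that capacity is subadditive \cite[Section 4.7]{EG}. Poincar\'e inequalities of the type we use are classical for perforated domains, usually with an unspecified constant \cite{RT,Allaire,Jing}. The thinning of the centres and the truncation of the radii come from \cite{GHV}. The lower bounds of \cite{SZZ,DFZ} also disregard the clusters, and \cite{DFZ} already uses a fixed truncation parameter and the convergence of empirical measures of the thinned process. The truncation in our law of large numbers follows Etemadi \cite{Etemadi}. Our contribution is the observation that the two elementary bounds above match, so that the geometric part of the earlier proofs can be omitted.

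\medskip

Section \ref{s.setting} contains the assumptions and the theorem. In Section \ref{s.main} we deduce the theorem from the two energy bounds, which are proved in Section \ref{s.bounds}. The law of large numbers is proved in Section \ref{s.aux}.

\section{Setting and main result}\label{s.setting}

Let $\Phi$ be a random locally finite subset of $\R^d$ with marks $\{\rho_z\}_{z\in\Phi}\subseteq(0,\infty)$, defined on a probability space $(\Omega,\mathcal F,\P)$. We write $\langle\cdot\rangle$ for the expectation, $Q:=[0,1)^d$, and $N(A):=\#(\Phi\cap A)$. We denote by $\mathcal F(A)$ the $\sigma$-algebra generated by the variables $N(B)$ with $B\subseteq A$ Borel. We assume that the following conditions hold for some $\lambda,c<\infty$, $\gamma>d$ and $p>d-1$.

\begin{itemize}
\item \emph{Stationarity and second moment.} The law of $\Phi$ is invariant under translations by $\Z^d$, and
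\begin{equation}\label{moment}
\langle N(Q)^2\rangle\leq\lambda^2 .
\end{equation}

\item \emph{Mixing.} Let $A$ be a bounded Borel set and $|x|>\diam A$. If $\xi_1,\xi_2\in L^2(\Omega)$ are measurable with respect to $\mathcal F(A)$ and $\mathcal F(A+x)$, respectively, then
\begin{equation}\label{mixing}
|\Cov(\xi_1,\xi_2)|\leq\frac{c\,\langle\xi_1^2\rangle^{1/2}\langle\xi_2^2\rangle^{1/2}}{1+(|x|-\diam A)^\gamma}.
\end{equation}

\item \emph{Radii.} Conditionally on $\Phi$, each $\rho_z$ has the same deterministic law $h$, and for $z\neq z'$ the pair $(\rho_z,\rho_{z'})$ has the law $h\otimes h+g(|z-z'|,s,t)\,ds\,dt$. Writing $\rho$ for a variable with law $h$, we require
\begin{equation}\label{radii}
\langle\rho^{d-2}\rangle<\infty,\qquad
|g(r,s,t)|\leq\frac{c}{(1+r^\gamma)(1+s^p)(1+t^p)} .
\end{equation}
\end{itemize}

These are the assumptions of \cite[Section 2]{GHV}, slightly relaxed. We use only integer translations, $h$ need not have a density, and $D$ need not be star-shaped.

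Functions in $H^1_0(D^\eps)$ and $H^1_0(D)$ are extended by zero to $\R^d$, and $\|\cdot\|$ is the norm of $L^2(\R^d)$. We set $\sigma_d:=\mathcal H^{d-1}(S^{d-1})$ and $\kappa:=(d-2)\sigma_d$, so that a ball of radius $a$ has capacity $\kappa a^{d-2}$.

\begin{thm}[{\cite[Theorem 2.1]{GHV}}]\label{t.main}
Let $D\subseteq\R^d$, $d>2$, be open and bounded. Under the assumptions above, define $D^\eps$ by \eqref{holes} and set
\[
C_0:=\kappa\,\langle N(Q)\rangle\,\langle\rho^{d-2}\rangle .
\]
Then, almost surely, for every $f\in H^{-1}(D)$ the solutions $u_\eps\in H^1_0(D^\eps)$ of \eqref{eq.eps} satisfy
\[
u_\eps\wto\uh\quad\text{in }H^1_0(D)\text{ as }\eps\downarrow0,
\]
where $\uh\in H^1_0(D)$ is the solution of \eqref{eq.hom}.
\end{thm}

The constant $C_0$ is finite, and it is positive unless $\Phi$ is almost surely empty.

\subsection{Some examples}

The assumptions hold if $\Phi$ is the lattice $\Z^d$ or a homogeneous Poisson process and the radii are i.i.d., independent of $\Phi$, with $\langle\rho^{d-2}\rangle<\infty$. In both cases $g=0$ and the covariance in \eqref{mixing} vanishes. Correlated examples are discussed in \cite[Section 2.1]{GHV}.

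\section{Proof of Theorem \ref{t.main}}\label{s.main}

The theorem follows from two bounds on the energy needed to vanish on the holes.

\begin{lem}\label{l.bounds}
Almost surely, both of the following statements hold.
\begin{itemize}
\item[(i)] For every $\phi\in C_0^\infty(D)$ there are $\phi_\eps\in H^1_0(D^\eps)$ such that $\phi_\eps\wto\phi$ in $H^1_0(D)$ and
\[
\limsup_{\eps\downarrow0}\|\nabla(\phi_\eps-\phi)\|^2\leq C_0\|\phi\|^2 .
\]
\item[(ii)] If $v_\eps\in H^1_0(D^\eps)$ and $v_\eps\wto v$ in $H^1_0(D)$ along a sequence $\eps\downarrow0$, then along this sequence
\[
\liminf_{\eps\downarrow0}\|\nabla(v_\eps-v)\|^2\geq C_0\|v\|^2 .
\]
\end{itemize}
\end{lem}

\begin{proof}[Proof of Theorem \ref{t.main}]
Fix a realization for which Lemma \ref{l.bounds} holds, and let
\[
E(v):=\|\nabla v\|^2-2(f,v)_{H^{-1},H^1_0}.
\]
Then $u_\eps$ minimizes $E$ over $H^1_0(D^\eps)$, and $\uh$ is the unique minimizer of $E+C_0\|\cdot\|^2$ over $H^1_0(D)$. Expanding the square shows that
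\begin{equation}\label{split}
E(v_\eps)=E(v)+\|\nabla(v_\eps-v)\|^2+o(1)\qquad\text{whenever }v_\eps\wto v\text{ in }H^1_0(D).
\end{equation}
Since $E(u_\eps)\leq E(0)=0$, the family $\{u_\eps\}$ is bounded in $H^1_0(D)$. Let $u$ be its weak limit along some sequence $\eps\downarrow0$. For $\phi\in C_0^\infty(D)$, Lemma \ref{l.bounds} and \eqref{split} give, along this sequence,
\[
E(u)+C_0\|u\|^2\leq\liminf E(u_\eps)\leq\limsup E(\phi_\eps)\leq E(\phi)+C_0\|\phi\|^2 .
\]
By density, $u$ minimizes $E+C_0\|\cdot\|^2$ over $H^1_0(D)$. Hence $u=\uh$, and the whole family converges weakly to $\uh$.
\end{proof}

\section{The energy bounds (Proof of Lemma \ref{l.bounds})}\label{s.bounds}

For $\delta\in[0,1)$ we keep the centres that are $2\delta$-isolated and truncate the radii at $\delta^{-1}$, with the convention $0^{-1}=\infty$:
\[
\Phi_\delta:=\{z\in\Phi:\ |z-z'|\geq2\delta\text{ for all }z'\in\Phi\setminus\{z\}\},
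\qquad X_z^\delta:=\kappa\,(\rho_z\wedge\delta^{-1})^{d-2}.
\]
With $N_\delta(A):=\#(\Phi_\delta\cap A)$, we define measures $\mu^\delta_\eps$ on $\R^d$ and constants $C_\delta$ by
\begin{equation}\label{def.mu}
\mu_\eps^\delta(A):=\eps^d\sum_{z\in\Phi_\delta\cap\frac1\eps A}X_z^\delta,
\qquad C_\delta:=\kappa\,\langle N_\delta(Q)\rangle\,\langle(\rho\wedge\delta^{-1})^{d-2}\rangle .
\end{equation}
For $\delta=0$ nothing is removed or truncated, and $C_0$ is the constant of Theorem \ref{t.main}. Since $\Phi$ is locally finite, $\Phi_\delta$ increases to $\Phi$ as $\delta\downarrow0$. Hence $C_\delta\uparrow C_0$ by monotone convergence.

By Lemma \ref{l.lln} below, almost every realization satisfies
\begin{equation}\label{lln}
\lim_{\eps\downarrow0}\int\zeta\,d\mu_\eps^\delta=C_\delta\int\zeta\,dx
\qquad\text{for all }\zeta\in C_c(\R^d)\text{ and }\delta\in\{0,\tfrac12,\tfrac13,\dots\}.
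\end{equation}
We fix such a realization. The rest of this section is deterministic. Note that \eqref{lln} implies that $\mu^\delta_\eps(D)$ stays bounded as $\eps\downarrow0$.

\subsection{The upper bound}

\begin{proof}[Proof of Lemma \ref{l.bounds}(i)]
All sums and maxima in this proof run over the finite set $\Phi\cap\frac1\eps D$, and an empty maximum is zero. The capacity $\kappa a_z^{d-2}$ of a hole is the mass of the atom of $\mu^0_\eps$ at $\eps z$. Therefore
\begin{equation}\label{small}
\sum_z a_z^{d-2}=O(1),\qquad \bar a_\eps:=\max_z a_z\to0\qquad\text{as }\eps\downarrow0 .
\end{equation}
Indeed, if the second claim failed, then along a sequence $\eps\downarrow0$ there would be atoms of mass at least some $\eta>0$ at points converging to some $x_0\in\overline D$. This contradicts \eqref{lln} for a function $\zeta\geq0$ that equals $1$ near $x_0$ and satisfies $C_0\int\zeta<\eta$.

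Let $\Psi(y):=1\wedge|y|^{2-d}$. Then $\int|\nabla\Psi|^2=\kappa$, and $\Psi\in L^4(\R^d)$ because $4(d-2)>d$. We set
\[
\psi_z(x):=\Psi\Bigl(\frac{x-\eps z}{a_z}\Bigr),\qquad
\psi_\eps:=\max_z\psi_z,\qquad
\phi_\eps:=(1-\psi_\eps)\phi .
\]
The function $\phi_\eps$ is Lipschitz and vanishes outside $D^\eps$, so it belongs to $H^1_0(D^\eps)$. By \eqref{small},
\begin{equation}\label{L4}
\int\psi_\eps^4\leq\sum_z\int\psi_z^4=\sum_z a_z^d\int\Psi^4
\leq\bar a_\eps^{\,2}\sum_z a_z^{d-2}\int\Psi^4\to0 .
\end{equation}

At almost every point, $\nabla\psi_\eps$ coincides with one of the $\nabla\psi_z$. Hence $|\nabla\psi_\eps|^2\leq\sum_z|\nabla\psi_z|^2$. Let $m(t):=\sup_{|x-x'|\leq t}|\phi^2(x)-\phi^2(x')|$, which is bounded and tends to zero as $t\downarrow0$. Changing variables in each term, we obtain
\begin{align*}
\int\phi^2|\nabla\psi_\eps|^2
&\leq\sum_z a_z^{d-2}\int\phi^2(\eps z+a_zy)\,|\nabla\Psi(y)|^2\,dy\\
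&\leq\int\phi^2\,d\mu^0_\eps+\sum_z a_z^{d-2}\int m(\bar a_\eps|y|)\,|\nabla\Psi(y)|^2\,dy .
\end{align*}
The first term on the right tends to $C_0\|\phi\|^2$ by \eqref{lln}. The second tends to zero by \eqref{small} and dominated convergence.

Finally, $\nabla(\phi-\phi_\eps)=\phi\nabla\psi_\eps+\psi_\eps\nabla\phi$, and $\|\psi_\eps\nabla\phi\|\to0$ by \eqref{L4}. This proves the bound in (i). In particular, $\phi_\eps$ is bounded in $H^1_0(D)$. Since $\phi_\eps\to\phi$ in $L^2$ by \eqref{L4}, we also have $\phi_\eps\wto\phi$ in $H^1_0(D)$.
\end{proof}

\subsection{The lower bound}

We use the following Poincar\'e inequality, in which $\fint$ denotes the average.

\begin{lem}\label{l.ray}
Let $a,R>0$, and let $w\in C^1(\R^d)$ vanish on $B_a(x_0)$. Then
\[
\kappa a^{d-2}\fint_{B_R(x_0)}w^2\leq\int_{B_R(x_0)}|\nabla w|^2 .
\]
\end{lem}

\begin{proof}
Assume $x_0=0$. For $\theta\in S^{d-1}$ and $a<r<R$, the Cauchy--Schwarz inequality gives
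\[
w(r\theta)^2\leq\Bigl(\int_a^r|\nabla w(s\theta)|\,ds\Bigr)^2
\leq\frac{a^{2-d}}{d-2}\int_0^R|\nabla w(s\theta)|^2s^{d-1}\,ds .
\]
The resulting bound on $w(r\theta)^2$ is trivial for $r\leq a$. Integrating in $\theta$ yields $\kappa a^{d-2}\fint_{\partial B_r}w^2\leq\int_{B_R}|\nabla w|^2$ for all $r\in(0,R)$. We conclude by averaging in $r$ with the weight $r^{d-1}$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{l.bounds}(ii)]
Fix $\delta\in\{\frac12,\frac13,\dots\}$ and let $\eps\leq1$. In this proof $z$ runs over $\Phi_\delta\cap\frac1\eps D$. We set
\[
U_z:=B_{\delta^2\eps}(\eps z),\qquad
A_\eps:=\bigcup_zU_z,\qquad
V_\eps:=\sum_z\eps^dX^\delta_z\,\frac{\1_{U_z}}{|U_z|} .
\]
The larger balls $B_{\delta\eps}(\eps z)$ are pairwise disjoint and contained in $D+B_1$. Hence
\begin{equation}\label{volume}
|A_\eps|\leq\delta^d\,|D+B_1|,\qquad 0\leq V_\eps\leq\frac{\kappa\,\delta^{2-3d}}{|B_1|} .
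\end{equation}
We apply Lemma \ref{l.ray} in each of the disjoint balls $U_z$, use $\eps^dX^\delta_z\leq\kappa a_z^{d-2}$, and sum over $z$. This gives
\begin{equation}\label{hardy}
\int V_\eps w^2\leq\int_{A_\eps}|\nabla w|^2
\end{equation}
for $w\in C_0^\infty(D^\eps)$, and by density for all $w\in H^1_0(D^\eps)$.

For $\zeta\in C_c(D)$, uniform continuity and \eqref{lln} yield
\[
\int V_\eps\zeta=\sum_z\eps^dX_z^\delta\fint_{U_z}\zeta=\int\zeta\,d\mu^\delta_\eps+o(1)\to C_\delta\int\zeta .
\]
Since $V_\eps$ is bounded uniformly in $\eps$, it converges weakly-$*$ to $C_\delta$ in $L^\infty(D)$. By Rellich's theorem, $v_\eps^2\to v^2$ in $L^1(D)$. Therefore $\int V_\eps v_\eps^2\to C_\delta\|v\|^2$. Now \eqref{hardy} with $w=v_\eps$, the triangle inequality and \eqref{volume} give
\[
C_\delta^{1/2}\|v\|\leq\liminf_{\eps\downarrow0}\|\nabla v_\eps\|_{L^2(A_\eps)}
\leq\liminf_{\eps\downarrow0}\|\nabla(v_\eps-v)\|+\sup_{|A|\leq\delta^d|D+B_1|}\|\nabla v\|_{L^2(A)} .
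\]
As $\delta\downarrow0$, we have $C_\delta\to C_0$, and the supremum tends to zero because $|\nabla v|^2$ is integrable. This proves (ii).
\end{proof}

\section{Auxiliary result: a law of large numbers}\label{s.aux}

It remains to prove \eqref{lln}. Since only countably many values of $\delta$ occur there, we may treat them one at a time.

\begin{lem}\label{l.lln}
Let $\delta\in[0,1)$, and let $\mu^\delta_\eps$ and $C_\delta$ be as in \eqref{def.mu}. Almost surely,
\[
\lim_{\eps\downarrow0}\int\zeta\,d\mu_\eps^\delta=C_\delta\int\zeta\,dx\qquad\text{for all }\zeta\in C_c(\R^d).
\]
\end{lem}

\begin{proof}
We drop the superscript $\delta$ and set $X:=\kappa(\rho\wedge\delta^{-1})^{d-2}$, so that $\langle X\rangle<\infty$. The letter $C$ denotes constants that depend only on $d$, $\lambda$, $c$, $\gamma$, $p$ and $\langle\rho^{d-2}\rangle$.

\medskip

\emph{Step 1. Dyadic cubes and dyadic scales.} Let $P=2^{-j}(Q+x_0)$ with $j\in\N$ and $x_0\in\Z^d$. We claim that
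\begin{equation}\label{dyadic}
\lim_{k\to\infty}\mu_{2^{-k}}(P)=C_\delta|P|\qquad\text{almost surely.}
\end{equation}
For $k\geq j$, the cube $\Lambda_k:=2^kP$ is a disjoint union of $n_k:=2^{kd}|P|$ integer translates of $Q$. Since $n_{k+1}\geq2n_k$, we have for every $t>0$
\begin{equation}\label{geometric}
\sum_{k:\,n_k<t}n_k\leq2t,\qquad\sum_{k:\,n_k\geq t}\frac1{n_k}\leq\frac2t .
\end{equation}
Let $Y_z:=X_z\1_{X_z\leq n_k}$ and $Y:=X\1_{X\leq n_k}$, where we suppress the dependence on $k$, and set
\[
S_k:=\sum_{z\in\Phi_\delta\cap\Lambda_k}X_z,\qquad T_k:=\sum_{z\in\Phi_\delta\cap\Lambda_k}Y_z .
\]
Then \eqref{dyadic} says that $S_k/n_k\to C_\delta$. By conditioning on $\Phi$ and using \eqref{moment} and \eqref{geometric},
\[
\sum_k\P(S_k\neq T_k)\leq\lambda\sum_kn_k\,\P(X>n_k)\leq2\lambda\langle X\rangle<\infty .
\]
By the Borel--Cantelli lemma, it thus suffices to show that $T_k/n_k\to C_\delta$ almost surely. As $\Phi_\delta$ is determined by $\Phi$, the conditional mean of $T_k$ given $\Phi$ is $\langle Y\rangle N_\delta(\Lambda_k)$. Hence $\langle T_k\rangle/n_k=\langle Y\rangle\langle N_\delta(Q)\rangle\to C_\delta$, and
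\begin{equation}\label{variance}
\Var T_k=\langle Y\rangle^2\Var N_\delta(\Lambda_k)
+\Bigl\langle\sum_{z,z'\in\Phi_\delta\cap\Lambda_k}\Cov(Y_z,Y_{z'}\mid\Phi)\Bigr\rangle .
\end{equation}

To estimate the first term, note that $N_\delta(Q+x)\leq N(Q+x)$ and that $N_\delta(Q+x)$ is measurable with respect to $\mathcal F([-2,3]^d+x)$. Therefore
\[
\bigl|\Cov\bigl(N_\delta(Q+x),N_\delta(Q+y)\bigr)\bigr|\leq C(1+|x-y|)^{-\gamma}\qquad\text{for }x,y\in\Z^d .
\]
This follows from \eqref{moment} together with \eqref{mixing} if $|x-y|>5\sqrt d$, and from \eqref{moment} and the Cauchy--Schwarz inequality otherwise. Since $\gamma>d$, we get $\Var N_\delta(\Lambda_k)\leq Cn_k$.

In the second term of \eqref{variance}, the pairs with $z=z'$ contribute at most $\lambda n_k\langle Y^2\rangle$. For $z\neq z'$, assumption \eqref{radii} and $p>d-1$ give
\[
|\Cov(Y_z,Y_{z'}\mid\Phi)|\leq\frac{c}{1+|z-z'|^\gamma}\Bigl(\int_0^\infty\frac{\kappa t^{d-2}}{1+t^p}\,dt\Bigr)^2\leq C(1+|z-z'|)^{-\gamma}.
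\]
Grouping the points by unit cubes and using \eqref{moment}, we see that these pairs contribute at most
\[
C\sum_{x,y\in\Z^d\cap\Lambda_k}\frac{\langle N(Q+x)N(Q+y)\rangle}{(1+|x-y|)^{\gamma}}\leq Cn_k .
\]
Altogether $\Var T_k\leq Cn_k(1+\langle Y^2\rangle)$, and \eqref{geometric} implies
\[
\Bigl\langle\sum_k\Bigl(\frac{T_k-\langle T_k\rangle}{n_k}\Bigr)^2\Bigr\rangle
\leq C\sum_k\frac{1+\langle X^2\1_{X\leq n_k}\rangle}{n_k}\leq C(1+\langle X\rangle)<\infty .
\]
So the series on the left converges almost surely, and its terms tend to zero. This proves \eqref{dyadic}.

\medskip

\emph{Step 2. All test functions and all scales.} Fix a realization for which \eqref{dyadic} holds for all of the countably many cubes $P$, and let $\zeta\in C_c(\R^d)$. We write $\eps=t2^{-k}$ with $t\in[1,2)$ and set $\zeta_t(x):=t^d\zeta(tx)$. Then
\[
\int\zeta\,d\mu_\eps=\int\zeta_t\,d\mu_{2^{-k}},\qquad\int\zeta\,dx=\int\zeta_t\,dx .
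\]
The functions $\zeta_t$, $t\in[1,2)$, are uniformly equicontinuous and supported in a common cube $K=[-L,L)^d$ with $L\in\N$. Given $\eta>0$, we may therefore partition $K$ into finitely many dyadic cubes $P$ on which every $\zeta_t$ oscillates by at most $\eta$. It follows that
\[
\Bigl|\int\zeta\,d\mu_\eps-C_\delta\int\zeta\,dx\Bigr|
\leq\eta\bigl(\mu_{2^{-k}}(K)+C_\delta|K|\bigr)+2^d\|\zeta\|_{L^\infty}\sum_P\bigl|\mu_{2^{-k}}(P)-C_\delta|P|\bigr| .
\]
As $\eps\downarrow0$ we have $k\to\infty$, and by \eqref{dyadic} the right-hand side tends to $2\eta C_\delta|K|$. Since $\eta$ is arbitrary, the lemma follows.
\end{proof}

This completes the proof of Theorem \ref{t.main}.

\begin{rem}
As in \cite{GHV}, we have prescribed the laws of the radii conditionally on the whole process $\Phi$. In \cite{SZZ} they are prescribed only as one- and two-point mark distributions, which is a weaker requirement. The theorem remains true in that case, with the following change. Let $X^M:=\kappa(\rho\wedge M)^{d-2}$. The proof of Lemma \ref{l.lln} still applies to $\Phi$ with the weights $X^M$, $M\in\N\cup\{\infty\}$, since it then uses only first and second moments of sums over all of $\Phi\cap\Lambda_k$. It also applies to $\Phi$ and $\Phi_\delta$ with constant weights. The upper bound is thus unaffected. In the lower bound, truncate the radii at $M<\infty$ instead of $\delta^{-1}$. Each discarded centre has weight at most $\kappa M^{d-2}$, so every weak-$*$ limit point of $V_\eps$ in $L^\infty(D)$ is bounded below by
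\[
\langle N(Q)\rangle\langle X^M\rangle-\kappa M^{d-2}\langle N(Q)-N_\delta(Q)\rangle .
\]
One concludes as before, letting first $\delta\downarrow0$ and then $M\uparrow\infty$.
\end{rem}

\end{document}
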